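\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\F}{\mathbb{F}}

\title{A determinant proof that $*$-spread exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Epstein's theorem that, in an excellent analytically irreducible local domain of positive characteristic, any two minimal $*$-reductions of an ideal require equally many generators. The theorem is deduced from the existence of test elements and Chevalley's lemma by computing one determinant. No use is made of the special part of tight closure, the normalization, or the Nakayama lemma for tight closure.
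\end{abstract}
\maketitle

\section{Introduction}

Northcott and Rees \cite{NR} showed in 1954 that, over a local ring with infinite residue field, every minimal reduction of a given ideal needs the same number of generators. Epstein \cite[Theorem 5.1]{Ep} found the counterpart of this fact for tight closure. It holds in every excellent analytically irreducible local domain of positive characteristic, whatever the residue field, and the resulting invariant is called the $*$-spread. In this note we give a short proof of his theorem.

Throughout, rings are commutative and Noetherian of prime characteristic $p$, and $q,q'$ range over $1,p,p^2,\dotsc$. We write $\mu(L)$ for the least number of generators of an ideal $L$, and $L^{[q]}$ for the ideal generated by the $q$th powers of its elements. The \emph{tight closure} $L^*$ consists of those $x$ for which some $d$ outside the minimal primes satisfies $dx^q\in L^{[q]}$ for all $q\gg0$. It is an ideal containing $L$, and the operation $L\mapsto L^*$ is order-preserving and idempotent (see \cite{Hu}). A \emph{test element} is an element $c$ outside the minimal primes such that $cx^q\in L^{[q]}$ for all $L$, all $x\in L^*$ and all $q$. An ideal $J$ with $J\subseteq I\subseteq J^*$ is a \emph{$*$-reduction} of $I$, and it is \emph{minimal} if it properly contains no $*$-reduction of $I$. Following Vraciu \cite{Vr}, we call $b_1,\dotsc,b_r$ \emph{$*$-independent} if none of them is in the tight closure of the ideal generated by the others.

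Vraciu \cite[Proposition 3.6]{Vr} proved the theorem for reductions of finite colength in $I$. For the general case, Epstein proves a Nakayama lemma for tight closure and extends a theorem of Huneke and Vraciu \cite{HV}, which decomposes a tight closure as the sum of the ideal and a ``special part''. He applies this decomposition to Frobenius powers in the normalization, and then exchanges generators one at a time. The later axiomatic treatment in \cite{Ep2} also rests on such a decomposition. So does the length formula for $*$-spread of Epstein and Vraciu \cite{EV}, which carries an extra hypothesis on the residue field.

Our argument follows the usual proof that two bases of a vector space have the same size. Up to a test element $c$, the $q$th powers of the generators of each reduction are linear combinations of those of the other. The product of the two transition matrices is congruent to $c^2$ times the identity modulo a high power of the maximal ideal, so its determinant is nonzero. This compares all the generators at once. The closest precedent we know is the proof of \cite[Lemma 2]{EV}, where two test element equations are composed and a single coefficient is compared with $c^2$. The new step is to keep the whole matrix and take its determinant.

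Section~\ref{sec:colon} contains the one lemma we need, and Section~\ref{sec:spread} proves the theorem. Section~\ref{sec:compl} adds two complements that play no part in the proof. Besides Krull's intersection theorem and the faithful flatness of completion, the proof quotes only the following two standard results.

\begin{prop}[test elements {\cite[Theorem 6.1]{HH}}]\label{prop:test}
An excellent local domain $R$ of characteristic $p$ contains an element $c\neq0$ that is a test element both for $R$ and for its completion $\hat R$.
\end{prop}

\begin{prop}[Chevalley's lemma {\cite[Lemma 7]{Ch}}]\label{prop:chev}
Let $(S,\n)$ be a complete local ring. If a descending sequence of ideals of $S$ has intersection zero, then each power of $\n$ contains all but finitely many of its terms.
\end{prop}

\section{A weak form of the colon criterion}\label{sec:colon}

\begin{notation}
In this section and the next, $(R,\m)$ is an excellent local domain of characteristic $p$ that is analytically irreducible, meaning that $S=\hat R$ is a domain. We fix $c$ as in Proposition~\ref{prop:test}.
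\end{notation}

The proof in \cite{Ep} makes repeated use of Aberbach's colon criterion \cite[Proposition 2.4]{Ab}. This says that if $x\notin L^*$, then $L^{[q]}:x^q\subseteq\m^{[q/q_0]}$ for some power $q_0$ of $p$ and all $q\gg0$, and it is proved by valuation theory. We need no rate of decay, and without one there is a direct proof. Applying Chevalley's lemma to a chain of colon ideals is a known device in characteristic $p$, and we claim no novelty for the lemma.

\begin{lemma}\label{lem:colon}
Let $L$ be an ideal of $R$, let $x\in R\setminus L^*$, and let $N\geq1$. Then $L^{[q]}:_Rx^q\subseteq\m^N$ for all $q\gg0$.
\end{lemma}

\begin{proof}
Consider the ideals
\[
\aaa_q=\{u\in S\mid ux^q\in(L^{[q]}S)^*\}.
\]
They descend. Indeed, if $u\in\aaa_{pq}$, then $(ux^q)^p\in(L^{[pq]}S)^*$. Hence $c(ux^q)^{pq'}\in(L^{[q]}S)^{[pq']}$ for all $q'$, and so $u\in\aaa_q$.

Their intersection is zero. For suppose that $u\neq0$ lies in all of them. Then $cux^q\in L^{[q]}S$ for all $q$, and $cu\neq0$ because $S$ is a domain, so $x\in(LS)^*$. But then $cx^q\in L^{[q]}S\cap R=L^{[q]}$ for all $q$, contrary to $x\notin L^*$.

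By Chevalley's lemma, for $q\gg0$ we have
\[
L^{[q]}:_Rx^q\subseteq\aaa_q\cap R\subseteq\m^NS\cap R=\m^N.\qedhere
\]
\end{proof}

\section{$*$-spread}\label{sec:spread}

\begin{prop}\label{prop:det}
Let $J=(a_1,\dotsc,a_n)$ and $K=(b_1,\dotsc,b_r)$ be ideals of $R$ with $J^*=K^*$. If $b_1,\dotsc,b_r$ are $*$-independent, then $r\leq n$.
\end{prop}

\begin{proof}
Let $K_i$ be the ideal generated by the $b_j$ with $j\neq i$. By Krull's intersection theorem, choose $N$ with $c^{2r}\notin\m^N$. By Lemma~\ref{lem:colon}, choose $q$ with $K_i^{[q]}:b_i^q\subseteq\m^N$ for every $i$.

Let $\mathbf a$ and $\mathbf b$ be the column vectors with entries $a_j^q$ and $b_i^q$, respectively. Since $K\subseteq J^*$ and $J\subseteq K^*$, there are matrices $A$ and $B$ over $R$, of sizes $r\times n$ and $n\times r$, such that
\begin{equation}\label{eq:AB}
c\,\mathbf b=A\mathbf a\qquad\text{and}\qquad c\,\mathbf a=B\mathbf b.
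\end{equation}
Thus $(AB-c^2\mathbf 1_r)\mathbf b=0$, where $\mathbf 1_r$ is the identity matrix. Each entry in the $i$th column of $AB-c^2\mathbf 1_r$ therefore multiplies $b_i^q$ into $K_i^{[q]}$, and so lies in $\m^N$. That is,
\begin{equation}\label{eq:cong}
AB\equiv c^2\mathbf 1_r\pmod{\m^N}.
\end{equation}
It follows that $\det(AB)\equiv c^{2r}\not\equiv0\pmod{\m^N}$. Hence $AB$ has rank $r$ over the fraction field of $R$. As $A$ has only $n$ columns, $r\leq n$.
\end{proof}

\begin{thm}[Epstein]\label{thm:spread}
If $J$ and $K$ are minimal $*$-reductions of an ideal $I$ in an excellent analytically irreducible local domain of characteristic $p>0$, then $\mu(J)=\mu(K)$.
\end{thm}

\begin{proof}
Let $b_1,\dotsc,b_r$ generate $K$, with $r=\mu(K)$. If some $b_i$ were in the tight closure of the ideal generated by the others, that ideal would be a $*$-reduction of $I$ properly contained in $K$. So the $b_i$ are $*$-independent. Since $J^*=I^*=K^*$, Proposition~\ref{prop:det} gives $\mu(K)\leq\mu(J)$. The reverse inequality holds by symmetry.
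\end{proof}

\section{Exchange, and the role of analytic irreducibility}\label{sec:compl}

Epstein's proof also yields an exchange property for the generators of minimal $*$-reductions. This can be read off, in a symmetric form, from the diagonal of (\ref{eq:cong}).

\begin{prop}
In the situation of Proposition~\ref{prop:det}, with the $b_i$ $*$-independent, let $J_j$ and $K_i$ be the ideals obtained by omitting the generators $a_j$ and $b_i$, respectively. For every $i$ there is a $j$ such that $J_j+(b_i)$ and $K_i+(a_j)$ both have tight closure $K^*$.
\end{prop}

\begin{proof}
Suppose that this fails for $i$. Then for each $j$, either $a_j\notin(J_j+(b_i))^*$ or $b_i\notin(K_i+(a_j))^*$. Take $N$ as before. For every large $q$ we have matrices $A$ and $B$ satisfying (\ref{eq:AB}) and (\ref{eq:cong}), and (\ref{eq:AB}) gives
\[
A_{ij}\in(J_j+(b_i))^{[q]}:a_j^q,\qquad B_{ji}\in(K_i+(a_j))^{[q]}:b_i^q.
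\]
By Lemma~\ref{lem:colon}, if $q$ is large enough then $A_{ij}B_{ji}\in\m^N$ for all $j$. Summing over $j$ and using (\ref{eq:cong}), we get $c^2\in\m^N$, contrary to the choice of $N$.
\end{proof}

Finally, Theorem~\ref{thm:spread} does not extend to all complete reduced local rings. Let $R=\F_2[[x,y,z]]/(xy,xz,yz)$, with maximal ideal $\m$. Tight closure can be tested modulo the minimal primes, and all ideals of a regular ring are tightly closed \cite[Theorem 1.3]{Hu}. The quotients of $R$ by its minimal primes are $\F_2[[x]]$, $\F_2[[y]]$ and $\F_2[[z]]$. So an ideal $L\subseteq\m$ is a $*$-reduction of $\m$ exactly when each variable occurs in the linear part of some element of $L$. In particular,
\[
J=(x+y+z)\qquad\text{and}\qquad K=(x+y,\,y+z)
\]
are $*$-reductions of $\m$. The spaces $J/\m J$ and $K/\m K$ embed in $\m/\m^2$, so by Nakayama's lemma a proper subideal of $J$ or $K$ has strictly smaller image in $\m/\m^2$. That image is zero or is spanned by one of $x+y$, $y+z$, $x+z$, and in each case it misses a variable. Thus $J$ and $K$ are both minimal, although $\mu(J)=1$ and $\mu(K)=2$.

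\end{document}
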